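# SECTOR DEPENDENCE OF THE GAP EXPONENT OF THE TRIMER DEPOSITION-EVAPORATION MODEL IN ONE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the spectral gap of the trimer deposition-evaporation model on a ring of $L$ sites with equal rates. For the sector containing the empty ring, exact diagonalization had suggested a gap $L^{-z}$ with $z=2.55\pm0.15$. We show that no single exponent describes this sector. When $3$ divides $L$, the exponent lies between $5/2$ and $3-\delta$ for some $\delta>0$. For all other $L$ it lies between $3$ and $7/2$. We also show that the gap of the full stochastic matrix is exactly of order $L^{-4}$.

PACS numbers: 02.50.Ga, 05.50.+q, 75.10.Jm

---

When atoms can attach to and leave a substrate only in groups, the dynamics may conserve many quantities and relax very slowly. A simple example is the trimer model of Barma, Grynberg and Stinchcombe [1], whose sectors were classified by Dhar and Barma [2]. Thomas, Hari Menon and Dhar [3] diagonalized the sector of the empty ring for $L\le30$. Their effective gap exponents depended on $L \bmod 3$, but they thought it unlikely that the true exponents differ, and quoted $z=2.55\pm0.15$.

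Later work has mostly concerned related models. Values near $5/2$ were proposed for a constrained interface [4] and for a ring polymer in a gel [5]. For Fredkin and Motzkin chains, numerical studies suggest $z\approx8/3$ [6] and different exponents in different sectors [7]. McCarthy *et al.* [8] proved $z\ge5/2$ for those chains. Inverse polynomial lower bounds on the gap were obtained by growing trees leaf by leaf [9,10,11]. The bound of Caraceni and Stauffer [11] for leaf translation on plane trees corresponds to $z\le7/2$ in our units. We know of no earlier rigorous bounds of this kind for the trimer model.

In this letter each site is empty ($a$) or occupied ($b$), and the moves $aaa\leftrightarrow bbb$ have rate $1$. The stationary measure in each sector $\mathcal S$ is uniform. The gap is the minimum of $\mathcal E/\operatorname{Var}f$ over nonconstant $f$, where
$$\mathcal E=\mathcal D/|\mathcal S|,\qquad \mathcal D=\sum_{\rm moves}(\Delta f)^2,\tag{1}$$
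and each move is counted once, without direction. Let $\gamma_L$ be the gap in the sector of the empty ring. Let $\Delta_L$ be the smallest nonzero relaxation rate over all sectors.

**Theorem 1.** *There are $c,C,\delta>0$ such that, for all large $L$,*

*(a) $\;cL^{-3+\delta}\le\gamma_L\le L^{-5/2}(\log L)^C$ if $3\mid L$;*

*(b) $\;cL^{-7/2}\le\gamma_L\le L^{-3}(\log L)^C$ if $3\nmid L$.*

**Theorem 2.** *For all large $L$, $\;cL^{-4}\le\Delta_L\le CL^{-4}$.*

The reason for the dichotomy is geometric. A configuration is a tour of a random tree. If $3\nmid L$, the tree is pinned at one point, and its bulk can rarely pass from one side of that point to the other. If $3\mid L$, there is no pin. Moving one trimer at a time around the ring then gives a relaxation time of about $L^3$, and the main work is to improve this by a power of $L$.

We write $\lesssim$ and $\asymp$ for bounds up to constant factors. A word $t$ of length $m$ has bonds $0,\dots,m$. Let $t_x^\sigma$ be $t$ with $\sigma\sigma\sigma$ inserted at bond $x$, where $\sigma\in\{a,b\}$, and put
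$$\Gamma(t)=\sum_x[f(t^a_x)-f(t^b_x)]^2 .$$
Since $t^\sigma_x=t^\sigma_{x+1}$ when letter $x+1$ is $\sigma$,
$$[f(t_x^\sigma)-f(t_y^{\sigma'})]^2\le(|x-y|+1)\,\Gamma(t).\tag{2}$$
Words may be written on the ring starting from any bond $r$; we write $\Gamma_r$ when this matters. For fixed $r$, different pairs $(t,x)$ give different moves, so $\sum_t\Gamma_r(t)\le\mathcal D$.

Deleting triples of equal letters until none remain gives the *irreducible string* of a word. On an open chain it labels the sectors [2]. A word is also a walk on the Cayley graph of $\langle a,b\mid a^3=b^3=1\rangle$, which is a tree of directed triangles. Each vertex separates this graph into an $a$-side and a $b$-side. We measure distance by the number of triangles crossed, so there are $2^{h+1}$ vertices at distance $h\ge1$.

A word is *null* if its irreducible string is empty, and its *size* is then a third of its length. A nonempty null word is *primitive* if it has no shorter nonempty null prefix. A *$\sigma$-tree* is a possibly empty product of primitive words that begin with $\sigma$. A nonempty $\sigma$-tree is uniquely $\sigma U\sigma V\sigma T$, where $U,V$ are trees of the opposite colour $\bar\sigma$ and $T$ is a $\sigma$-tree. These words are therefore ternary trees, and deleting a leaf deletes a trimer. Cutting at first passage times, a word with irreducible string $s_1\cdots s_\ell$ is uniquely
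$$T_1s_1\cdots T_\ell s_\ell\,N,\tag{3}$$
where $T_i$ is an $\bar s_i$-tree and $N$ is null. In such a representation we call the fixed letters the *frame*, and the places of the variable subwords the *slots*.

The number of forests of $k$ trees of total size $n$ is $F_k(n)=\frac{k}{3n+k}\binom{3n+k}{n}$. The series $X=\sum F_1(n)\zeta^n$ equals $3/2$ at $\zeta_*=4/27$. Put
$$p_k(n)=\zeta_*^n(2/3)^kF_k(n)=\frac{k}{3n+k}\,P\{\mathrm{Bin}(3n+k,\tfrac13)=n\}.$$
This is the $k$-fold convolution of the probability distribution $p_1$. Stirling's formula gives
$$p_k(n)\lesssim\frac{k\,e^{-ck^2/(n+k)}}{(n+k)^{3/2}},\qquad p_k(n)\asymp\frac{k}{(n+1)^{3/2}}\ \text{ if }k\lesssim\sqrt{n+1}.\tag{4}$$
Primitive words have generating function $2\zeta X^2$, which equals $2/3$ at $\zeta_*$. Null words have generating function $\mathcal N=1/(1-2\zeta X^2)$. Expanding this and using (4), their number is
$$N_n\asymp F_1(n)\asymp\zeta_*^{-n}(n+1)^{-3/2}.\tag{5}$$

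**Lemma 1.** *Consider a uniform null word, or a uniform tree, of size $j\ge1$.*

*(i) The mean number of visits to a given vertex at distance $h$ is $\lesssim(h+1)2^{-h}e^{-ch^2/j}$.*

*(ii) The mean number of null subwords of size at least $y\ge1$ is $\lesssim j/\sqrt y$. The mean number of primitive factors is $\lesssim1$.*

*(iii) For a tree, let $j-Y$ be the size of the largest of its three subtrees. Then $EY\asymp\sqrt j$, and $EY^\rho\lesssim j^{\rho-1/2}$ for $3/4\le\rho\le1$.*

*(iv) Separately, consider a uniform word of length $L$ with a given irreducible string of length at most $2$. With probability at least $1-L^{-10}$, it visits no vertex more than $C\log L$ times.*

*Proof.* By (5), it suffices to prove (i) and (ii) for null words.

(i) By (3), words with a marked visit to the vertex have generating function $(\zeta X^3)^h\mathcal N^2$. Since $\zeta_*X(\zeta_*)^3=1/2$, the mean is $\lesssim 2^{-h}j^{3/2}\sum_ip_{3h}(i)(j-h-i+1)^{-3/2}$. Split the sum at $i+h=j/2$ and use (4).

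(ii) Removing the subword gives the bound $\sum_{i\ge y}(3(j-i)+1)N_{j-i}N_i/N_j$. The mean number of factors is $\sum_{i<j}N_iN_{j-i}/N_j$. Now use (5).

(iii) The largest subtree has size at least $(j-1)/3$. Hence (4) gives $P(Y=y)\lesssim y^{-3/2}$, with a matching lower bound for $y\le j/2$.

(iv) A vertex visited $y$ times gives a null subword with $y-1$ primitive factors. Removing it bounds the probability by $CL^{5/2}(2/3)^y$. ∎

We next need to grow forests while keeping them uniform. For one tree this is a theorem of Luczak and Winkler [12]. We include a proof of the version that we use.

**Lemma 2.** *(i) For every $k$ there is a random "growth sequence" $Y(0),Y(1),\dots$ of forests of $k$ trees, such that $Y(n)$ is uniform of size $n$ and each step adds one leaf. It can be built from independent growth sequences for the first tree and for the other trees, together with an independent process of sizes.*

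*(ii) A uniform null word of size $J$ can be dismantled one trimer at a time so that, at size $j$, each value has probability $\lesssim1/N_j$.*

*Proof.* (i) Consider the ratio
$$q_k(m)=\frac{F_k(m+1)}{F_k(m)}=\frac{(3m+k)(3m+k+1)(3m+k+2)}{(m+1)(2m+k+1)(2m+k+2)}.$$
Logarithmic differentiation shows that it increases with $k$. It also has no local maximum in $m\ge0$. For $k\le3$ it is increasing, as one sees after cancelling $m+1$. For $k\ge4$ its real zeros and poles occur in the order pole, pole, three zeros, pole at $-1$. This accounts for three of its at most four critical points, and $q_k\to+\infty$ as $m\downarrow-1$.

Let $J_n$ be the size of the first tree in a uniform forest of $k+1$ trees of size $n$. For $j\le n$,
$$P(J_{n+1}=j)/P(J_n=j)=q_k(n-j)/q_{k+1}(n).$$
By the two properties of $q_k$, this ratio is at most $1$ up to some value of $j$ and exceeds $1$ thereafter. So $J_n$ increases stochastically with $n$. The same argument with $q_1$ applies to $n-J_n$. The quantile coupling therefore has $J_{n+1}-J_n\in\{0,1\}$.

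This builds a sequence for $k+1$ trees from sequences for $1$ and $k$ trees. A tree of size $n+1$ is a forest of three trees of size $n$, so induction on $n$ and $k$ finishes the construction.

(ii) Always shrink the last primitive factor $\sigma U\sigma V\sigma$ along a reversed growth sequence, and delete it when it becomes a trimer. Consider a word of size $j\ge1$ whose last factor has size $i$, and put $M=J-j+i$. Its probability is
$$\sum_{I\ge i}\frac{F_2(I-1)N_{M-I}}{F_2(i-1)N_J}\le\frac{N_M}{F_2(i-1)N_J}\asymp\zeta_*^j\,(iJ/M)^{3/2}.$$
Finally, $iJ/M\le j$. ∎

These sequences give a Poincaré inequality on the open chain. The proof uses a martingale decomposition, as in the method of Lu and Yau [13].

**Lemma 3.** *Let $\Omega$ be the set of words of length $L$ with a given irreducible string of length $\ell\ge2$, or its subset with $N$ empty in (3). Let $\Omega^-$ be the corresponding set for length $L-3$, and $\bar f$ the mean of $f$ on $\Omega$. Then*
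$$\sum_{w\in\Omega}(f(w)-\bar f)^2\lesssim\min(L^4/\ell^2,\;L^{7/2})\sum_{t\in\Omega^-}\Gamma(t).$$

*Proof.* Put $\Lambda_k=\min(L^2/k^2,L^{3/2})$. We first show that, for $k,m\le L$,
$$\sum_{i\le m}p_k(i)\lesssim\Lambda_k\,p_k(m).\tag{6}$$
If $k<40$ or $m>k^2/100$, this follows from (4), since the left side is at most $1$. Otherwise write $\zeta_*q_k(i)$ as a ratio of monic cubics in $i$. For $i\le m$, the numerator minus the denominator is
$$-\tfrac32i^2+\tfrac1{36}(3k^2-39k-64)\,i+\tfrac1{108}(k+1)(k+2)(4k-27)\gtrsim k^2(i+k).$$
Thus $p_k(i+1)/p_k(i)\ge1+ck^2/(m+k)^2$. The resulting geometric sum is $\lesssim(1+m/k)^2\lesssim\Lambda_k$.

Choose one slot, and a reservoir of $k\ge\lfloor\ell/2\rfloor$ other tree slots. Let $m$ be their total size and $J$ the size of the chosen slot. *Empty* that slot by Lemma 2, while the reservoir follows an independent growth sequence. This takes $w$ to a word $w^*$ in $J$ steps.

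Step $j$ joins two insertions into a word $t_j$ whose chosen slot has size $j-1$. By (2),
$$[f(w)-f(w^*)]^2\le JL\sum_{j\le J}\Gamma(t_j).$$
On summing over $w$, a given $t_j$ receives weight at most
$$CL\sum_{J\ge j}\frac{J\,F_1(J)F_k(m-J)}{F_1(j-1)F_k(m-j)}\lesssim Lj\sum_{i\le m-j}\frac{p_k(i)}{p_k(m-j)}\lesssim Lj\Lambda_\ell .$$
For any $t$, the values of $j$ over all its slots add up to at most $2L$. Hence
$$\sum_{\rm slots}\sum_wE[f(w)-f(w^*)]^2\lesssim L^2\Lambda_\ell\sum_t\Gamma(t).\tag{7}$$

It remains to bound the variance by such terms. Emptying $N$ into all the trees gives a word independent of $N$, and so bounds $\operatorname{Var}E[f\mid N]$.

Now fix $N$ and divide the trees into two halves $A$ and $B$. Relabel so that $B=\{1,\dots,\beta\}$. Build growth sequences $Y^{(i)}$ for slots $i,\dots,\ell$ recursively, and let $\mathcal G$ be the information in $Y^{(\beta+1)}$. A uniform forest is obtained by drawing $T_1,\dots,T_\beta$ from their joint law, independently of $\mathcal G$, and appending the term of $Y^{(\beta+1)}$ of the right size.

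Decompose $V_B=E\operatorname{Var}(f\mid\mathcal G)$ by revealing $T_1,\dots,T_\beta$ in turn. Emptying slot $i$ along $Y^{(i+1)}$ gives a word whose conditional law does not depend on $T_i$. So the $i$th martingale increment has mean square at most $E[f(w)-f(w^*)]^2$.

Further conditioning gives $V_B\ge E\operatorname{Var}(f\mid A)$, and Jensen's inequality gives $V_B\ge\operatorname{Var}E[f\mid B]$. Exchanging the halves, $\operatorname{Var}f\le V_A+V_B$. Now apply (7). ∎

Inequality (2) charges $m$ for carrying a trimer across $m$ sites. The key fact is that a tree can be crossed more cheaply on average, because the current can be reduced whenever the subtree being crossed is large.

**Lemma 4.** *There is $\theta\in(0,1/4]$ with the following property. If $t$ is uniform among words of length $\xi$ with a given irreducible string of length $\ell\ge1$, then*
$$\big(E[f(t^a_\xi)-f(t^a_0)]\big)^2\lesssim\ell^\theta\xi^{1-\theta}E\Gamma(t).$$

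*Proof.* Put $\mu(t,x)=f(t^a_x)$ and $D_y=\mu(t,y)-\mu(t,y-1)$. Let $\Gamma^*=\Gamma+\sum_yD_y^2$, which is at most $5\Gamma$.

The *cost* of a linear functional $\Phi$ of $f$ is the least $R$ such that $\Phi^2\le R\,E\Gamma^*$ for all $f$. By Cauchy–Schwarz, costs add for functionals involving disjoint letters and bonds, and the cost of an average is at most the average cost. Below, different slots are always separated by frame letters.

For uniform $\sigma$-trees $T,T'$ of sizes $j,j+1$, define
$$\Phi=E[\mu(T,3j)-\mu(T,0)],\qquad\Psi=Ef(T')-\tfrac12E[\mu(T,0)+\mu(T,3j)].$$
Let $R_j$ and $Q_j$ be their costs, maximized over $\sigma$. Reversal of words preserves the set of $\sigma$-trees and $E\Gamma^*$. It changes the sign of $\Phi$ and fixes $\Psi$. Splitting $f$ into even and odd parts shows that
$$\text{cost}(u\Phi+v\Psi)\le u^2R_j+v^2Q_j.\tag{8}$$

With $\rho=1-\theta$, we prove by induction that
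$$R_j\le M(j+1)^\rho,\qquad Q_j\le BM(j+1)^\rho.\tag{9}$$
The constants $B,c,C$ below do not depend on $M\ge1$ or on $\rho\in[3/4,1]$.

*The bound on $Q_j$.* By reversal, $Q_j$ is at most the cost $Q'_j$ of $Ef(T')-E\mu(T,0)$. We bound $Q_j'$ instead, starting from $Q_0'\le1$.

By Lemma 2, the three subtree sizes of $T'$ can be obtained from those of $T$ by increasing one of them. The functional is thus an average of terms that cross at most three letters, cross the earlier subtrees, and enlarge one subtree. For $B\ge1$, the inductive bound on such a term is largest when the largest subtree is the one enlarged. Lemma 1(iii) and concavity give
$$Q_j'\le3+E\big[BM(j+1-Y)^\rho+2MY^\rho\big]\le BM(j+1)^\rho+3-(cB-C)Mj^{\rho-1/2}.$$
This is at most $BM(j+1)^\rho$ once $B$ is a large constant.

*The bound on $R_m$.* Mark a uniform node of a tree of size $m$. Take as frame the $d$ nodes on the path from the root to that node. There are $k=2d+1$ slots, filled by a uniform forest of size $n=m-d$. The probability of a given $d$ is
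$$\frac{3^{d-1}F_{2d+1}(m-d)}{mF_1(m)}=\frac{p_{2d+1}(m-d)}{3m\,p_1(m)}.$$
By (4), $Ed\lesssim\sqrt m$ and $P(\sqrt m\le d\le2\sqrt m)\ge c$. The mean number of slots of size $i\le m/2$ is
$$\frac{p_1(i)}{3m\,p_1(m)}\sum_d(2d+1)\,p_{2d}(m-d-i)\lesssim\sqrt m\,(i+1)^{-3/2}.$$
The slot sizes $j_i$ satisfy $\sum(j_i+1)=m+1+d$, and $y^\theta-1\le4\theta y^{1/4}$ for $y\ge1$. It follows that
$$E\sum_i(j_i+1)^\rho\le(1+C\theta+Cm^{-1/2})(m+1)^\rho.\tag{10}$$

Given the frame and the sizes $\mathbf j$, the crossing functional is $\sum_i\Phi_i+\sum_yED_y$. Here $\Phi_i$ refers to slot $i$, and $y$ runs over the frame letters. For frames with $\sqrt m\le d\le2\sqrt m$, we lower its cost by adding a functional that is identically zero.

Let $\bar f(\mathbf j)$ be the mean of $f$ at sizes $\mathbf j$, and let $e_i$ be the unit vectors. For slots $\alpha<\beta$,
$$Z_{\alpha\beta}(\mathbf j):=\bar f(\mathbf j+e_\beta)-\bar f(\mathbf j+e_\alpha)=\Psi_\beta-\Psi_\alpha+\tfrac12(\Phi_\alpha+\Phi_\beta)+\sum_{\alpha<i<\beta}\Phi_i+\sum_yED_y ,$$
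where the last sum is over the frame letters between the two slots. For $\alpha<\beta<\gamma$ and sizes $\mathbf h$ with sum $n-1$,
$$Z_{\beta\gamma}(\mathbf h+e_\alpha)+Z_{\alpha\beta}(\mathbf h+e_\gamma)-Z_{\alpha\gamma}(\mathbf h+e_\beta)=0.\tag{11}$$

Fix a Lipschitz function $0\le\phi\le1$, supported in $[1/5,1/2]$ and equal to $1$ on $[1/4,2/5]$. For small $\eta>0$, add (11) for every triple and every $\mathbf h$, with weight
$$\psi(\mathbf h)=\frac{\eta\,n^{-7/2}}{p_k(n)}\,\phi\Big(\frac{h_\alpha}n\Big)\phi\Big(\frac{h_\beta}n\Big)\phi\Big(\frac{h_\gamma}n\Big)\prod_{i\ne\alpha,\beta,\gamma}p_1(h_i).$$
Since $Z_{\alpha\gamma}=Z_{\alpha\beta}+Z_{\beta\gamma}$, one triple contributes at $\mathbf j$ the term
$$[\psi(\mathbf j-e_\alpha)-\psi(\mathbf j-e_\beta)]Z_{\beta\gamma}(\mathbf j)+[\psi(\mathbf j-e_\gamma)-\psi(\mathbf j-e_\beta)]Z_{\alpha\beta}(\mathbf j).$$
Each bracket is $O(\eta)P(\mathbf j)$, where $P(\mathbf j)=\prod_ip_1(j_i)/p_k(n)$ is the law of the sizes. It vanishes unless all three slots have size at least $n/5$, and there are at most five such slots.

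The crossing functional has now become the $P$-average of
$$\sum_i\big[(1+\lambda_i)\Phi_i+\kappa_i\Psi_i\big]+\sum_y(1+\lambda_y)ED_y .$$
All $\lambda$ and $\kappa$ are $O(\eta)$, and at most five $\kappa_i$ are nonzero. Bound its cost by (8) and (9). The part linear in the $\lambda_i$ is
$$2M\sum_{\mathbf j}P(\mathbf j)\sum_i\lambda_i(j_i+1)^\rho=2M\sum_{\alpha<\beta<\gamma}\sum_{\mathbf h}\psi(\mathbf h)\big[(h_\beta+1)^\rho-(h_\beta+2)^\rho\big].\tag{12}$$
Indeed, all other contributions cancel among the three terms of (11). The exception arises because slot $\beta$ is larger by one in the last term.

The total weight $\sum\psi$ is $\gtrsim\eta n$, for the following reasons.

- There are $\asymp n^{3/2}$ triples, and $p_k(n)\asymp1/n$.
- By (4), $\sum_{y\le n/10}p_{k-3}(y)\ge c$.
- For each total $y\le n/10$ of the other slots, $\gtrsim n^2$ choices of $(h_\alpha,h_\beta,h_\gamma)$ have all three $\phi$ equal to $1$.

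Thus (12) is at most $-c\eta M(m+1)^\rho$. Averaging over frames and using (10),
$$R_m\le M(m+1)^\rho\big[(1+C\eta^2)(1+C\theta+Cm^{-1/2})+C\eta^2-c\eta\big]+C\sqrt m .$$
Choose $\eta$ small, and then $\theta$ small. This proves (9) for $m$ beyond some $m_0$ independent of $M$. Since $R_m\le3m$ always, a large $M$ covers $m\le m_0$.

Finally, write $t$ as in (3), and expand $N$ into its $K$ primitive factors $\sigma U\sigma V\sigma$. This gives a frame with $q=\ell+3K$ letters and at most $q$ tree slots. By (9) and Hölder's inequality, crossing it costs $\lesssim q^\theta\xi^{1-\theta}$. Lemma 1(ii) gives $EK\lesssim1$, and Jensen's inequality finishes the proof. ∎

We next convert this bound on an average into a mean square bound. From now on fix $\xi\asymp L^{1/3}$ with $\xi\equiv2\pmod3$. Cut a null word $t$ of length $L-3$ into blocks of length $\xi$ and a shorter remainder. Each block has an irreducible string of length $\ell_B\ge2$. Call $t$ *tame* if $\sum_B\ell_B\le L\xi^{-1/4}$, and put
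$$\operatorname{osc}(t)=\max_{x,y,\sigma,\sigma'}|f(t_x^\sigma)-f(t_y^{\sigma'})| .$$

**Lemma 5.** *For $3\mid L$, $\ \sum_{t\ \rm tame}\operatorname{osc}(t)^2\lesssim L^{1-\theta/24}\,\mathcal D$.*

*Proof.* Inner products and norms below are sums over tame words. Fix a block boundary $y$ and write
$$U(t)=\mu(t,y)-\mu(t,0)=\sum_BU_B(t),$$
where $U_B$ is the increment across a block $B$ before $y$. Let $E_B$ average over the block with its irreducible string fixed. This preserves tameness, so
$$\|U\|^2=\Big\langle U,\sum_BE_BU_B\Big\rangle+\sum_B\langle U-E_BU,\,U_B\rangle .$$

Hölder's inequality gives $\sum_B\ell_B^\theta\xi^{1-\theta}\le L\xi^{-\theta/4}$. By Lemma 4 and Cauchy–Schwarz, the first term is therefore $\lesssim\|U\|\,(L\xi^{-\theta/4}\mathcal D)^{1/2}$.

For the second term, (2) gives $\sum_B\|U_B\|^2\lesssim\xi\mathcal D$. Apply Lemma 3 in each block to the functions $t\mapsto f(t^a_0)$ and $t\mapsto f(t^a_y)$. For either function, different blocks use different moves. Hence $\sum_B\|U-E_BU\|^2\lesssim\xi^4\mathcal D$.

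Together these give
$$\|U\|^2\lesssim(L\xi^{-\theta/4}+\xi^{5/2})\mathcal D\lesssim L^{1-\theta/12}\mathcal D .$$
Take $K\asymp L^{\theta/24}$ roughly equally spaced block boundaries $y$. By (2),
$$\operatorname{osc}(t)^2\lesssim\sum_y[\mu(t,y)-\mu(t,0)]^2+(L/K)\,\Gamma(t).$$
Summing over tame $t$ proves the lemma. ∎

**Proof of the lower bound in Theorem 1(a).** Let $L=3n$, so that $\mathcal S$ is the set of null words. Put
$$\delta=\theta/48\le1/192,\qquad H=\lceil L^{1/2+\delta}\rceil,\qquad\Theta=L^{3-\delta}\mathcal E .$$
We must show that $\operatorname{Var}f\lesssim\Theta$.

Call a ring word *good* if it satisfies two conditions:

- its walk has diameter at most $6H$;
- any $\lfloor L/\xi\rfloor+2$ or fewer disjoint arcs have irreducible strings of total length at most $\frac12L\xi^{-1/4}$.

Deleting a trimer increases neither quantity. A bond is a *root* of colour $\sigma$ if the word read from that bond is a $\sigma$-tree.

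*Step 1: typical words.* Starting at bond $0$, cut the ring into windows of lengths between $L^{0.6}$ and $3L^{0.6}$, each congruent to $2$ modulo $3$. Let $\mathcal F$ record their irreducible strings. Let $G$ be the event that at all window ends the walk is within $2H$ of its start. Lemma 1(i) gives $P(G)\to1$.

We claim that, given $\mathcal F$ and uniformly on $G$, the word is good with probability $1-o(1)$ and has at least $cL$ roots with probability at least $c$.

Write each window as in (3). On $G$ there are $O(L^{0.9+\delta})$ frame letters and slots in all. Given their sizes, the slots are independent and uniform. By Lemma 1(i), with probability $1-o(1)$ no slot reaches farther than $H$ from its base. This gives the diameter bound.

Put $y=\xi^{2/3}$. In the recursive decomposition of each slot, delete the maximal primitive words of size less than $y$. By Lemma 1(ii), the mean number of remaining letters is $\lesssim L^{0.9+\delta}+L/\sqrt y$. The irreducible string of an arc is no longer than its number of remaining letters plus $6y$. The total over any admissible arcs is therefore bounded by one random variable of mean
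$$\lesssim L^{0.9+\delta}+L^{8/9}=o(L\xi^{-1/4}).$$
Markov's inequality gives the second condition.

To count roots, note that a slot of size $j$ has on average $\lesssim j$ pairs of times at the same vertex, by Lemma 1(ii). By Cauchy–Schwarz and Jensen, it visits on average $\gtrsim j$ distinct vertices. By Lemma 1(i), it visits on average $\lesssim\log^2L$ vertices of any fixed set of at most $L$ vertices. This applies in particular to the set visited by the other slots.

So the whole walk visits on average $\gtrsim L$ distinct vertices. As it visits at most $L$, it visits $\gtrsim L$ with probability at least $c$. A connected union of $\tau$ triangles has $2\tau+1$ vertices, of which $\tau+2$ lie in only one of the triangles. Every visit to such a vertex is a root. This proves the claim.

*Step 2: paths between good words.* Let $\nu_{i\sigma}$ be the uniform law on good words with a marked root $r\equiv i\pmod3$ of colour $\sigma$. By Step 1 and (5), almost all trees are good.

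Take independent growth sequences $U$ of $a$-trees and $V$ of $b$-trees, conditioned on $U(n)$ and $V(n)$ being good. Choose $r\equiv i$ uniformly, and choose $k$ uniformly in $\{0,\dots,n-1\}$. Define $w_j$ as follows:

- for $j\le k$, it is $V(j)U(n-j)$ written from bond $r$;
- for $j\ge k$, it is $U(n-j)V(j)$ written from bond $r+3k$.

The two definitions agree at $j=k$. The end points $w_0,w_n$ are independent, with laws $\nu_{ia},\nu_{ib}$.

Each step joins two insertions into a word $t_j$ of length $L-3$, written from some bond $r_j$. Thus
$$E[f(w_0)-f(w_n)]^2\le n\sum_jE\operatorname{osc}_{r_j}(t_j)^2.\tag{13}$$
Since the two trees are good, $t_j$ has diameter at most $12H$, and every rotation of it is tame. Consider a given bond and a given ordered pair of trees of opposite colours, of sizes $m$ and $n-1-m$. By (5), the probability that they occur in (13) is
$$\lesssim\frac1{nF_1(m)F_1(n-1-m)}\lesssim\frac{(1+\min(m,n-1-m))^{3/2}}{n\,|\mathcal S|}.\tag{14}$$

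We now collect terms that differ only in where the ring is cut. Extend $t_j$ to a sequence $\bar t$ of period $L-3$, with its first letter at index $r_j+1$, where $0\le r_j<L$. Insertion at bond $x$ puts a trimer on sites $x+1,x+2,x+3$, followed by $\bar t_{x+1}\cdots\bar t_{x+L-3}$. This description does not involve $r_j$. Hence, with $t=\bar t_1\cdots\bar t_{L-3}$,
$$\operatorname{osc}_{r_j}(t_j)\le\sum_{\kappa=0}^2\operatorname{osc}_{\kappa(L-3)}(t).$$

Fix $t$. A cut into two nonempty trees of opposite colours is determined, up to boundedly many choices, by the vertex $z$ at which the trees meet. The smaller size is then $m(z)$, a third of the number of steps on the lighter side of $z$.

Each step is separated from the starting vertex by $O(H)$ vertices, so $\sum_zm(z)\lesssim nH$. There are $O(L)$ cuts with an empty tree. The total weight (14) given to $t$ is therefore
$$\lesssim\frac{L+n^{1/2}\cdot nH}{n|\mathcal S|}\lesssim\frac{L^{1+\delta}}{|\mathcal S|}.$$
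By Lemma 5, (13) is $\lesssim L\cdot L^{1+\delta}\cdot L^{1-2\delta}\mathcal E=\Theta$.

Consequently $f$ has variance $\lesssim\Theta$ under each $\nu_{i\sigma}$. Its means under $\nu_{ia}$ and $\nu_{ib}$ differ by $\lesssim\sqrt\Theta$.

Trees of the form $aTaa$ are a positive fraction of all $a$-trees, and they have a second root one bond earlier. So the laws of the word under $\nu_{ia}$ and $\nu_{i-1,a}$ share a part of mass at least $c$. All six means therefore lie within $O(\sqrt\Theta)$ of one constant. Subtracting that constant from $f$, we obtain
$$E\big[f^2\,\mathbf 1_{\rm good}\,(\text{number of roots})/L\big]\lesssim\Theta.\tag{15}$$

*Step 3: the other words.* Let $g=E[f\mid\mathcal F]$. The windows are independent given $\mathcal F$. Tensorizing Lemma 3 gives $E(f-g)^2\lesssim L^{2.4}\mathcal E\le\Theta$. So (15) also holds for $g$. Step 1 then gives $E[g^2\mathbf 1_G]\lesssim\Theta$, and hence $E[f^2\mathbf 1_G]\lesssim\Theta$.

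Outside $G$, the event $A$ that the walk goes farther than $2H$ from its start occurs. Condition on the word up to the first time the walk reaches distance $H$. The rest is uniform among words with a given irreducible string of length at least $H$. By (3) and Lemma 1(i), $A$ has conditional probability $o(1)$, uniformly in the conditioning. Under this conditional law,
$$E[f^2\mathbf 1_A]\le2\operatorname{Var}f+2P(A)\,Ef^2 .$$
Apply Lemma 3 and sum over the conditionings, which use disjoint sets of moves. This gives
$$E[f^2\mathbf 1_A]\le C(L^4/H^2)\,\mathcal E+o(1)\,Ef^2 .$$
Since $L^4/H^2\le L^{3-2\delta}$, we conclude that $Ef^2\lesssim\Theta$. ∎

The upper bounds come from trial functions built from the masses of subtrees, in the spirit of [8]. A move at a vertex $z$ transfers one trimer from one side of $z$ to the other. It changes the division of mass at no other vertex. Let $v$ denote the largest number of visits to a vertex. By Lemma 1(iv), the event $v>C\log L$ is negligible in both calculations below.

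**Proof of the upper bound in Theorem 1(a).** With $m(z)$ as above, take
$$f=\sum_zm(z)^2\,(n-m(z))^2 .$$
Lemma 1(i) gives $E\sum_zm(z)\lesssim n^{3/2}$, so $E\sum_zm(z)^2\lesssim n^{5/2}$. A move at $z$ changes $f$ by $O(n^2(m(z)+1))$, and there are at most $v$ such moves. Hence
$$Ef\lesssim n^{9/2},\qquad\mathcal E\lesssim n^{13/2}\log L .$$

To bound the variance, let $\beta$ be the number of vertices with $m(z)\ge n/4$, so that $f\ge cn^4\beta$. Take $d=\lceil K\sqrt n\rceil$, with the constant $K$ so large that $\beta>d$ implies $f\ge2Ef$.

Count words that read $TuT'u'$ from some bond, as follows. The words $u$ and $u'$ go out to a vertex at distance $d$ and back, and have the form (3) with $N$ empty. The trees $T,T'$ point away from this path at its two ends, and have sizes in $[n/4,n/3]$. By (4), the number of such representations is
$$L\,2^{d+1}\sum_{i,i'}F_1(i)F_1(i')F_{3d}(n-d-i-i')\gtrsim\sqrt n\,|\mathcal S| .$$

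Each represented word has $\beta>d$. It has at most $4\beta v^4$ representations: there are $\beta$ choices for one end of the path, at most four for the other, and then four visit times. Therefore $E[\beta\mathbf 1_{\beta>d}]\gtrsim\sqrt n/\log^4L$, and
$$\operatorname{Var}f\ge\tfrac14E[f^2\mathbf 1_{\beta>d}]\gtrsim n^9/\log^4L .$$
Dividing $\mathcal E$ by this proves the bound. ∎

Now let $L=3n+e$ with $e\in\{1,2\}$. The sector consists of the words conjugate to $a^e$ in the group. Each defines a unique closed walk on the graph of cosets $\langle a\rangle g$. This graph has a vertex $o$ carrying an $a$-loop and one $b$-triangle. Two infinite branches start at the other two vertices of that triangle.

Since $3\nmid L$, the walk must use the loop, so $o$ is the pin described above. Read from a visit to $o$, the word has irreducible string $a^e$. The rotations of the words $a^eT$, with $T$ a $b$-tree of size $n$, are all distinct. Hence $|\mathcal S|\asymp LF_1(n)$. Moreover, the mean of a nonnegative rotation invariant function on $\mathcal S$ is at most a constant times its mean over words with irreducible string $a^e$.

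**Proof of the upper bound in Theorem 1(b).** For $z\ne o$, let $m_z$ be a third of the number of steps beyond $z$. Let $A_i=\sum m_z^2$, summed over branch $i$, and put $A=A_1+A_2$. Take
$$f=(A_1-A_2)/A,$$
with $f=0$ if $A=0$. Rotations of $a^ebUbb$ have $f=1$, and rotations of $a^ebbUb$ have $f=-1$. Each family is a positive fraction of $\mathcal S$, so $\operatorname{Var}f\ge c$.

Count each move from the configuration in which its trimer lies beyond its vertex $z$. If $A\ge16$ and $z$ is in branch $1$, then $|\Delta f|\le8A_2m_z/A^2$, and similarly for branch $2$. Moves at $o$ do not change $f$. For one configuration we therefore have
$$\sum(\Delta f)^2\lesssim v\,A_1A_2/A^3\le v\min(A_1,A_2)/A^2.\tag{16}$$

For a uniform tree $T$ of size $j\ge1$, define $A(T)=\sum_zm_z^2$, including its base vertex. We claim that
$$EA(T)\lesssim j^{5/2},\qquad EA(T)^{-2}\lesssim j^{-5}.\tag{17}$$
The first bound follows from Lemma 1(i), as in the preceding proof.

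For the second, descend repeatedly into the largest subtree, breaking ties at random. By Lemma 1(iii) and Markov's inequality, a size $y$ is halved within $d$ steps with probability $\lesssim d/\sqrt y$. For large $y$, the size just after halving is at least $y/7$. Using this three times in succession, the size falls below $j/100$ within $d$ steps with probability $\lesssim(d/\sqrt j)^3$.

By symmetry, the subtree chosen is uniform among the three, independently of the sizes. Entering the first or second subtree gives a new vertex $z$, with $m_z$ at least the current size. Thus
$$P\{A(T)<cdj^2\}\lesssim(d/\sqrt j)^3\qquad\text{for }d\ge\log^2j .$$
Since $A(T)\ge j^2$ always, summing over dyadic $d$ proves (17).

Read from $o$, a word is a sequence of letters $a$ and $k$ primitive words $bUbVb$. Take the steps on the loop and on the first triangle as the frame. We may assume that it has $O(\log L)$ letters. Its $2k$ slots then hold a uniform forest of size $n'=n-O(\log L)$.

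The largest tree $T^*$ has size $\gtrsim n/\log L$, and $A\ge A(T^*)$. Also $\min(A_1,A_2)\le k\sum A(T)$, summed over the other trees. These have sizes at most $n'/2$. By (4), a given slot has size $j\le n'/2$ with probability $\lesssim(j+1)^{-3/2}$. The trees are independent given their sizes, so (16) and (17) give
$$\mathcal E\le(\log L)^C\,n^{-5}\sum_{j\le n}j^{5/2}j^{-3/2}\lesssim L^{-3}(\log L)^C .\qquad∎$$

The two remaining proofs use a simple observation about rotations. Fix a frame, and let $\bar f_r$ be the mean of $f$ over its fillings of a given size, written from bond $r$. By Lemma 2, a uniform filling is an insertion into a uniform filling $t$ of size one less. Carry the inserted trimer to the end of the word, regard it as the beginning of a word written from $r-3$, and carry it back to its place. By (2),
$$(\bar f_r-\bar f_{r-3})^2\lesssim L\,E[\Gamma_r(t)+\Gamma_{r-3}(t)].\tag{18}$$

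**Proof of the lower bound in Theorem 1(b).** Every word of $\mathcal S$ reads $au$ from some bond $r$, where $u$ has irreducible string $a^{e-1}$. Choose $r$ and $u$ uniformly. The resulting law is at least $c$ times the uniform law on $\mathcal S$.

Dismantle $u$ by Lemma 2. If $e=2$, then $u=TaN$, and we dismantle $N$ before $T$. Let $u_j$ be the word with $j$ trimers left. Each value of $u_j$ has probability $\lesssim1/F_1(j)$. For $e=2$, this is immediate once $N$ is gone. Before that, if $T$ has size $y$, the probability is $\lesssim N_{n-y}/(N_{j-y}N_n)\lesssim1/N_j$ by (5).

Let $P_j$ be an independent growth sequence of primitive words beginning with $b$, with $P_0$ empty. Follow the path $a\,u_{n-j}P_j$, for $0\le j\le n$, written from $r$. Step $j$ joins two insertions into $t=a\,u_{n-j-1}P_j$, and a given triple $(r,t,j)$ has probability $\lesssim(j+1)^{3/2}/|\mathcal S|$.

For a given move, the possible nonempty $P_j$ are disjoint excursions from $o$ in the word with the trimer removed. There are $O(L)$ possibilities with $j=0$. The move thus receives total weight $\lesssim L^{3/2}/|\mathcal S|$.

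Let $\bar f_r$ be the mean of $f$ at the end point $a^eP_n$, which is independent of $u$. By (2) and Cauchy–Schwarz,
$$E[f(au)-\bar f_r]^2\lesssim n\cdot L\cdot L^{3/2}\mathcal E .$$
In (18) we have $\sum_rE\Gamma_r(t)\lesssim L\mathcal E$, because the rotations of $a^eP_{n-1}$ are distinct. Steps of $3$ reach every bond, so $(\bar f_r-\bar f_{r'})^2\lesssim L^3\mathcal E$ for all $r,r'$. Hence $\operatorname{Var}f\lesssim L^{7/2}\mathcal E$. ∎

**Proof of Theorem 2.** Theorem 1 and the symmetry $a\leftrightarrow b$ cover the words whose group element has finite order. Any other ring word reduces cyclically to a string $s$ of length $\ell\ge2$ and least period $p$. If $n=(L-\ell)/3$ is zero, the word is frozen, so let $n\ge1$.

Let $\Omega_r$ be the set of words that read $T_1s_1\cdots T_\ell s_\ell$ from bond $r$. Cutting the periodically extended walk at first passage times shows that each word with cyclic string $s$ lies in exactly $\ell/p$ of these sets. Successive values of $r$ differ by $p$ modulo $3$. If $3\mid p$, moves conserve $r\bmod3$, since the time of a visit to a given vertex is fixed modulo $3$.

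In every case, the sets $\Omega_r$ with $r\in r_0+3\mathbb Z$ therefore cover a sector a constant number $\kappa\asymp\ell/p$ of times. By the same decomposition with $n-1$ trimers,
$$\sum_r\sum_{t\in\Omega_r^-}\Gamma_r(t)\lesssim\kappa\mathcal D .$$
Lemma 3 gives $\sum_r\sum_{\Omega_r}(f-\bar f_r)^2\lesssim L^{7/2}\kappa\mathcal D$. Since $F_\ell(n)/F_\ell(n-1)\lesssim L$, (18) gives
$$(\bar f_r-\bar f_{r'})^2\lesssim L^3\kappa\mathcal D/F_\ell(n).$$
There are at most $L$ sets $\Omega_r$, each with $F_\ell(n)$ elements. Adding the two contributions and dividing by $\kappa|\mathcal S|$ gives $\operatorname{Var}f\lesssim L^4\mathcal E$.

For the upper bound take an almost jammed sector, with $\ell=L-3$ and $s=(ab)^ka$ or $(ab)^kaabb$ according to parity. This string has no rotational symmetry. Extend it periodically. The words of the sector consist of a trimer on sites $x+1,x+2,x+3$ followed by $s_{x+1}\cdots s_{x+L-3}$, where $x\in\mathbb Z$.

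Such a word has exactly one run of length at least three, and that run has length at most five. So the word determines $x$ modulo $M=\operatorname{lcm}(L,L-3)\asymp L^2$, up to an error of $2$. Choose one value of $x$ for each word, and put $f=\cos(2\pi x/M)$. Then $\operatorname{Var}f\ge c$ and $\mathcal E\lesssim M^{-2}\asymp L^{-4}$. ∎

The table compares Theorem 1 with the effective exponents at the largest sizes in [3]. The last column contains every limit point of $-\log\gamma_L/\log L$ in that residue class.

| $L \bmod 3$ | Effective exponent in [3] | Proved range |
|---|---|---|
| 0 | 2.39 and 2.42 (two flip sectors) | $[5/2,\;3-\delta]$ |
| 1 | 2.57 | $[3,\;7/2]$ |
| 2 | 2.70 | $[3,\;7/2]$ |

Thus the possibility raised in [3], that different sectors have different gap exponents, does occur. For two of the three residue classes the asymptotic exponent lies outside the range $2.55\pm0.15$.

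The trial function responsible for this is translation invariant and odd under reflection. As described in [3], the diagonalization kept only reflection eigenvalue $+1$, which omits this block at zero momentum. We do not claim that this block contains the gap at the small sizes studied there.

We have not computed $\delta$, proved that the exponents exist as limits, or treated unequal rates. The two branches at the pin are both macroscopic with probability of order $L^{-1/2}$. This suggests that the exponents in (a) and (b) differ by exactly $1/2$, which remains a conjecture.
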